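\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\Prob}{Prob}
\newcommand{\Ah}{\hat{A}}
\newcommand{\Dmax}{D_{\max}}

\begin{document}
\title{The Sample Complexity of the Rate-Distortion Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much of the rate-distortion function of an unknown source can be recovered from $n$ samples. Under squared error in any dimension, and hence under Hamming and absolute error, the plug-in estimate of the whole curve is, in expectation, within five nats of an explicit deterministic curve. This is the rate-distortion function with the tilted information capped at $\log n$. A converse shows that, in a neighborhood of any source, no distribution-free lower confidence bound improves on the plug-in by more than $O(\log\log n)$ nats. For arbitrary sources on strings of length $m$ over a finite alphabet, with any single-letter distortion measure and $e^{mr}$ samples, a single-letter formula is obtained for the limiting minimax risk. The critical sample size is $(q(1-D))^m$ for $q$-ary Hamming distortion, and it is $(e/D)^{m/2}$ for squared error under a unit power constraint. Finally, for stationary ergodic sources, we find the almost sure limit of the plug-in when the block length grows, and the exact range of block lengths for which it is consistent.
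\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent samples from an unknown distribution $P$, and let $P_n$ be their empirical distribution. Harrison and Kontoyiannis \cite{HK} proved that the \textbf{plug-in estimator} $R(P_n,D)$ of the rate-distortion function $R(P,D)$ is strongly consistent in great generality. In applications each $X_i$ is an image or a long block of a signal, and the question is whether a given $n$ is large enough. If it is not, one would like to know what the plug-in is measuring, and whether another method could do better.

The available guarantees are sufficient conditions that deteriorate quickly with the dimension. The bound of \cite{PCS} depends on the size of the source alphabet. For $\sigma^2$-subgaussian sources on $\mathbb R^m$, a bound of order $n^{-1/2}$ at slope $-\lambda$ is derived in \cite{YENM} from results on entropic optimal transport \cite{MNW}. Its constant is a function of $m$ times a factor of order $(\sigma^2\lambda)^{5m/4}$. For the transport problem itself there are also bounds in terms of covering numbers \cite{Str}. On the negative side, Lei, Hassani and Saeedi Bidokhti \cite{LHS} point out that the plug-in cannot exceed $\log n$, and Yang and Mandt \cite{YM} observe numerically that their lower bounds need exponentially many samples. McAllester and Stratos \cite{MS} prove that a distribution-free lower confidence bound on mutual information is at most $2\log n+O(1)$.

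These observations might suggest that about $e^{R(P,D)}$ samples are needed. The correct number is in general exponentially larger. Let $j_\lambda(x)$ be the \textbf{tilted information}, that is, the rate plus $\lambda$ times the distortion that an optimal test channel of slope $-\lambda$ spends on the symbol $x$. Then
\[
R(P,D)=\sup_{\lambda\ge0}\big\{E[j_\lambda(X)]-\lambda D\big\}.
\]
Under $P_n$, a sample point can serve as its own reproduction, with rate $\log n$ and no distortion. This is profitable as soon as $j_\lambda(X_i)>\log n$. Our first result says that, up to a universal constant, this is the only way in which the plug-in is misled. It is the first of three corollaries that summarize the paper.

\begin{cor}\label{c:five}
Let $P$ be any distribution on $\mathbb R^m$, or on a separable Hilbert space, whose squared-error rate-distortion function is finite for $D>0$. For every $n$,
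\[
E\sup_{D>0}\Big|R(P_n,D)-\sup_{\lambda\ge0}\big\{E\min\{j_\lambda(X),\log n\}-\lambda D\big\}\Big|\le5 .
\]
\end{cor}

Thus $\log n$ must be compared with the \emph{intercept} of the tangent to the rate-distortion curve, and not with the rate. The next two statements show that this is not a defect of the plug-in.

\begin{cor}\label{c:size}
Consider all sources on $\{1,\dots,q\}^m$ under Hamming distortion, with $0<D<1-1/q$, and put $b=q(1-D)$. If $n\ge b^m$, the plug-in estimates $R(P,mD)$ with expected error $o(m)$, uniformly in $P$. If $n\le(b-\epsilon)^m$, every estimator has worst-case expected error of order $m$. The same holds with $b=\sqrt{e/D}$ for all sources on the ball of radius $\sqrt m$ in $\mathbb R^m$, under squared error, with $0<D<1$.
\end{cor}

\begin{cor}\label{c:conf}
Under squared error, suppose the statistic $T$ satisfies $\Prob_P\{T>R(P,D)\}\le\alpha$ for all $P$. Then within total variation distance $1/\log n$ of every $P$ there is a source under which
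\[
T\le R(P_n,D)+7\log\log n
\]
with probability at least $1-\alpha-o(1)$. The statistic $R(P_n,D)-1$ itself satisfies the hypothesis with $\alpha=o(1)$. Both $o(1)$ terms are universal.
\end{cor}

Corollaries~\ref{c:five} and~\ref{c:conf} follow from Theorems~\ref{t:plug} and~\ref{t:conv} in Section~\ref{s:main}. That section also contains Theorem~\ref{t:minimax}, the single-letter formula for the minimax risk under a general distortion measure. Corollary~\ref{c:size} is derived in Section~\ref{s:ex}. Section~\ref{s:further} treats sources with memory and parametric families, and Section~\ref{s:proofs} contains the proofs.

The main tool for the plug-in is a uniform law of large numbers over all reproduction distributions, with no dependence on the dimension (Theorem~\ref{t:unif}). Its proof writes a mixture of Gaussian kernels as a quadratic form of bounded trace, as in the models of \cite{MBR}, and then writes the logarithm of that form as a Gaussian average of Lipschitz functions of linear forms. The converse uses the moment-matching method developed for entropy estimation \cite{VV,WY,JVHW}, arranged so as to perturb an arbitrary source. The competition between typical terms and a few dominant ones when $\log n$ is proportional to the dimension has a precedent in the analysis of kernel density estimators by Biroli and M\'ezard \cite{BM}. Our result for ergodic sources is a lossy counterpart of the empirical entropy theorem of Ornstein and Weiss \cite{OW,Sh}.

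\section{Main Results}\label{s:main}

The source alphabet $A$ and the reproduction alphabet $\Ah$ are Borel spaces, and $\rho:A\times\Ah\to[0,\infty)$ is measurable. As usual, $R(P,D)$ is the infimum of $I(X;Y)$ subject to $X\sim P$ and $E\rho(X,Y)\le D$. Logarithms are natural, $D>0$ throughout, and $\mu(g)$ denotes the integral of $g$ under $\mu$. We always assume one of the following conditions.
\begin{itemize}
\item[C1.] $A\subseteq\Ah$ are Borel subsets of a separable Hilbert space, and $\rho(x,y)=\|x-y\|^2$.
\item[C2.] $\Ah$ is finite, and $\min_y\rho(x,y)=0$ for each $x$.
\end{itemize}
After an embedding of the alphabet, C1 covers Hamming distortion on countable alphabets and $\|x-y\|^p$ on $\mathbb R^m$ for $0<p\le2$ \cite{Sch}. Both conditions are preserved on passing to blocks with the additive distortion $\rho_m(x,y)=\sum_{i\le m}\rho(x_i,y_i)$. Under either one, every $x$ has a reproduction $\hat x$ with $\rho(x,\hat x)=0$.

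\subsection{The Capped Rate-Distortion Function}

For a distribution $Q$ on $\Ah$ and $\lambda\ge0$, let
\[
Z_{Q,\lambda}(x):=E_{Y\sim Q}\,e^{-\lambda\rho(x,Y)},\qquad \ell_{Q,\lambda}:=-\log Z_{Q,\lambda},\qquad F(P,\lambda):=\inf_QP(\ell_{Q,\lambda}).
\]
We drop $\lambda$ from the subscripts when it is fixed. The function $\ell_{Q,\lambda}(x)$ is concave and nondecreasing in $\lambda$, and it vanishes at $\lambda=0$. We use the classical duality \cite{Cs}
\begin{equation}\label{e:dual}
F(P,\lambda)=\inf_{D>0}[R(P,D)+\lambda D]\quad(\lambda>0),\qquad R(P,D)=\sup_{\lambda\ge0}[F(P,\lambda)-\lambda D].
\end{equation}
There is no exceptional value of $D$ here, since $R(P,\cdot)$ is either finite on $(0,\infty)$ or identically infinite there.\footnote{Given one test channel with finite rate and distortion, use it on a set of small probability and use a finite quantizer elsewhere. A fine quantizer gives finite rate at any $D>0$, and a one-point quantizer shows that the rate tends to $0$ as $D\to\infty$.}

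For $L\ge0$, the \textbf{capped rate-distortion function} $R^{[L]}$ is defined by
\[
F^{[L]}(P,\lambda):=\inf_QP\big(\min\{\ell_{Q,\lambda},L\}\big),\qquad R^{[L]}(P,D):=\sup_{\lambda\ge0}\big[F^{[L]}(P,\lambda)-\lambda D\big].
\]
It describes a coder that may reproduce any symbol exactly for a flat fee of $L$ nats. Clearly $R^{[L]}\le\min\{R,L\}$, and $R^{[L]}$ is nondecreasing and $1$-Lipschitz in $L$.

If $F(P,\lambda)<\infty$, then $\ell_{Q_k,\lambda}$ converges in $L^1(P)$ along any minimizing sequence $(Q_k)$. The limit is the tilted information $j=j_\lambda$. It satisfies
\begin{equation}\label{e:KT}
P(j)=F(P,\lambda),\qquad P(e^jZ_Q)\le1\ \text{ for all }Q,
\end{equation}
and
\begin{equation}\label{e:jcap}
F^{[L]}(P,\lambda)\le P(\min\{j,L\})\le F^{[L]}(P,\lambda)+1/e .
\end{equation}
The properties \eqref{e:KT} go back to Csisz\'ar \cite{Cs}. Up to the shift $\lambda D$, the function $j$ is the one that governs second-order asymptotics in \cite{Ko,KV}. Short proofs are given in Section~\ref{s:prelim}.

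\subsection{The Plug-in Estimator}

Let
\[
\epsilon_n:=\frac1{\sqrt n}+(1+\log n)\sqrt{\frac{\log 2n}{2n}} .
\]

\begin{thm}\label{t:plug}
For every $P$ and $n$,
\[
E\sup_{D>0}\big|R(P_n,D)-R^{[\log n]}(P,D)\big|\le c+\epsilon_n ,
\]
where $c=3.6$ under C1, and $c=1+\log\max\{1,\log|\Ah|\}$ under C2.
\end{thm}

No moment or tail assumption is made. Under C2, for blocks of length $m$, the error is $O(\log m)$. The term $\log\log|\Ah|$ cannot be removed; see Section~\ref{s:fail}. Under C1 the theorem rests on the following estimate.

\begin{thm}\label{t:unif}
Assume C1. For every $P$, $n$ and $\lambda$, every measurable $f\ge0$ with $P(f)<\infty$, and either choice of sign,
\[
E\sup_Q\ \pm(P_n-P)\big(\log(1+fZ_{Q,\lambda})\big)\le4\sqrt{P(f)/n}.
\]
\end{thm}

\subsection{Arbitrary Estimators}

For $n\ge3$ put $k_n:=\lceil\log n\rceil$ and $L_n:=\log(16nk_n^6)$, so that $L_n=\log n+O(\log\log n)$. The converse states that a source very close to $P$ can be confused with a source whose true curve is the capped one, or lower.

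\begin{thm}\label{t:conv}
There is a universal sequence $\eta_n\to0$ with the following property. For every $P$ and every measurable $\varphi:A^n\to[0,1]$, there are distributions $P'$ and $P''$ on $A$ such that
\begin{enumerate}
\item[(i)] $R(P',D)\le R^{[L_n]}(P,D)+1$ for all $D>0$;
\item[(ii)] $P''\ge(1-1/k_n)P$;
\item[(iii)] $E_{P''}\,\varphi(X_1^n)\le E_{P'}\,\varphi(X_1^n)+\eta_n$.
\end{enumerate}
\end{thm}

Together, Theorems~\ref{t:plug} and~\ref{t:conv} reduce the minimax problem to finding the largest gap between $R$ and $R^{[\log n]}$. For blocks over finite alphabets this gap has a single-letter form, although the sources considered are arbitrary. For a distribution $\pi$ on $A$, let $\Dmax(\pi):=\min_y\sum_x\pi(x)\rho(x,y)$, and define
\begin{align*}
\Gamma_r(\lambda,s)&:=\max_\pi\big[F(\pi,\lambda)-\min\{r,s\Dmax(\pi)\}\big],\\
\Delta(D,r)&:=\sup_{\lambda\ge0}\,\inf_{s\ge0}\big[\Gamma_r(\lambda,s)+(s-\lambda)D\big].
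\end{align*}

\begin{thm}\label{t:minimax}
Suppose $A$ is finite and C2 holds. Let $P$ range over all distributions on $A^m$, with distortion $\rho_m$, and let $T$ range over all estimators based on $n$ independent samples from $P$. If $m\to\infty$ and $(\log n)/m\to r\in(0,\infty)$, then for every $D>0$,
\begin{align}
\frac1m\inf_T\sup_PE\big|T-R(P,mD)\big|&\to\frac12\Delta(D,r),\label{e:mm1}\\
\frac1m\sup_PE\big|R(P_n,mD)-R(P,mD)\big|&\to\Delta(D,r).\label{e:mm2}
\end{align}
\end{thm}

The minimax risk is attained asymptotically by adding the constant $m\Delta(D,r)/2$ to the plug-in. The condition $\min_y\rho(x,y)=0$ is only a normalization, since subtracting $\min_y\rho(x,y)$ shifts the distortion axis by a mean that is easy to estimate.

\section{Examples}\label{s:ex}

The following criterion evaluates the risk when one source is the least compressible at every slope. It is proved in Section~\ref{s:pmm}.

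\begin{lem}\label{l:ext}
For each $m$, let $(A_m,\Ah_m,\rho_m)$ satisfy C1. Let $\Phi$ be continuous, concave and increasing on $[0,\infty)$, with $\Phi(0)=0$ and $\Phi(\lambda)=o(\lambda)$ as $\lambda\to\infty$. Fix $D>0$ and suppose that:
\begin{enumerate}
\item[(a)] for each $\lambda$, some $Q$ has $\ell_{Q,\lambda}\le m\Phi(\lambda)$ on all of $A_m$;
\item[(b)] $F(P,\lambda)-F(P,s)\le m[\Phi(\lambda)-\Phi(s)]$ for all $P$ and all $s\le\lambda$;
\item[(c)] $\sup_PR(P,mD)/m\to\sup_\lambda[\Phi(\lambda)-\lambda D]$.
\end{enumerate}
Then \eqref{e:mm1} and \eqref{e:mm2} hold, with $P$ ranging over the distributions on $A_m$ and
\[
\Delta(D,r)=\sup_\lambda[\Phi(\lambda)-\lambda D]-\sup_\lambda\big[\min\{\Phi(\lambda),r\}-\lambda D\big].
\]
\end{lem}

\subsection{Hamming Distortion}

Let $A_m=\Ah_m=\{1,\dots,q\}^m$ and $0<D<1-1/q$. Take
\[
\Phi(\lambda)=\log q-\log\big(1+(q-1)e^{-\lambda}\big).
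\]
The uniform $Q$ gives (a), and the uniform source gives (c). For (b), note that the symmetric channel proportional to $e^{-s\rho}$ is the cascade of a symmetric channel $V$ and the one proportional to $e^{-\lambda\rho}$. Passing $Q$ through $V^m$ therefore gives a $Q'$ with $\ell_{Q',\lambda}=\ell_{Q,s}+m[\Phi(\lambda)-\Phi(s)]$.

Evaluating the two suprema, $\Delta(D,r)=0$ for $r\ge\log(q(1-D))$, and for smaller $r$,
\[
\Delta(D,r)=D\log\frac D{D_r}+(1-D)\log\frac{1-D}{1-D_r}>0,\qquad D_r:=1-\frac{e^r}q .
\]

\subsection{Squared Error}

Let $A_m$ be the ball of radius $\sqrt m$ in $\Ah_m=\mathbb R^m$, and let $0<D<1$. Take $\Phi(\lambda)=\lambda$ for $\lambda\le\frac12$ and $\Phi(\lambda)=\frac12\log(2e\lambda)$ for $\lambda\ge\frac12$.

For $\lambda\le\frac12$, the point mass at $0$ gives (a). For $\lambda>\frac12$, the choice $Q=N(0,(1-\frac1{2\lambda})I)$ gives $\ell_{Q,\lambda}(x)=\frac m2\log2\lambda+\frac12\|x\|^2$, and (a) follows. On $[0,\frac12]$, (b) holds because $F(P,\cdot)$ is concave, vanishes at $0$, and is at most $m\lambda$. For $\frac12\le s\le\lambda$, convolving $Q$ with $N(0,(\frac1{2s}-\frac1{2\lambda})I)$ gives a $Q'$ with $\ell_{Q',\lambda}=\ell_{Q,s}+\frac m2\log(\lambda/s)$. Finally, (c) follows from (a) and the Shannon lower bound for the uniform distribution on the ball, whose differential entropy is $\frac m2\log2\pi e+O(\log m)$. With $D_r:=e^{1-2r}$ we obtain
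\[
\Delta(D,r)=\begin{cases}
\frac12\log\frac1D-r(1-D),& r\le\frac12,\\[2pt]
\frac12\big[\log\frac{D_r}D-1+\frac D{D_r}\big],&\frac12\le r\le\frac12\log\frac eD,\\[2pt]
0,& r\ge\frac12\log\frac eD .
\end{cases}
\]
These two examples prove Corollary~\ref{c:size}. Indeed, the minimax risk is nonincreasing in $n$, and so is the bound $R-R^{[\log n]}+O(1)$ on the error of the plug-in.

\subsection{Product Sources}

Let $P=\pi^m$, with $R(\pi,\cdot)$ finite, and let $(\log n)/m\to r\in(0,\infty)$. The tilted information is additive, so \eqref{e:jcap} and the law of large numbers give $F^{[\log n]}(P,\lambda)/m\to\min\{F(\pi,\lambda),r\}$. By Theorem~\ref{t:plug}, $R(P_n,mD)/m$ converges in mean to the lower convex envelope of $\min\{R(\pi,\cdot),r\}$ at $D$. The limit follows the tangent to the true curve from the point $(0,r)$, and then follows the curve itself. For a standard Gaussian vector the plug-in thus needs about $(e/D)^{m/2}$ samples. This exceeds $e^{m/2}$ even when $D$ is close to $1$ and the rate per letter is close to $0$.

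\subsection{Failure of the Universal Constant without C1}\label{s:fail}

Let $k\le n$, let $P$ be uniform on $A=\{1,\dots,nk\}$, and let $\Ah$ consist of the $k$-element subsets of $A$. Put $\rho(x,y)=0$ if $x\in y$ and $\rho(x,y)=1$ otherwise. Covering the sample by $\lceil n/k\rceil$ subsets gives $R(P_n,D)\le\log(2n/k)$. On the other hand $P(Z_{Q,\lambda})\le e^{-\lambda}+1/n$, so Jensen's inequality gives $F^{[\log n]}(P,\lambda)\ge-\log(e^{-\lambda}+2/n)$. As $D\downarrow0$, the two curves in Theorem~\ref{t:plug} differ by at least $\log(k/4)$. For $k=\lceil\sqrt n\rceil$ this is at least $(1-o(1))\log\log|\Ah|$.

\section{Further Results}\label{s:further}

\subsection{Sources with Memory}

Let $(X_t)$ be stationary and ergodic, with $m$th-order marginal $P^{(m)}$. Its rate-distortion function is $\bar R(D):=\lim_mR(P^{(m)},mD)/m$. It is suggested in \cite{HK} that $\bar R$ be estimated from sliding blocks of a large length $m$. The next theorem says how large $m$ may be. Let $\hat P_n$ be the empirical distribution of the $n$ overlapping blocks $X_i^{i+m-1}$, $1\le i\le n$, where $m=m_n$ is deterministic.

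\begin{thm}\label{t:erg}
Assume either that C1 holds and $E\|X_1\|^2<\infty$, or that $A$ is finite and C2 holds. Suppose $m\to\infty$ and $(\log n)/m\to r\in(0,\infty]$. With probability 1, for all $D>0$, $R(\hat P_n,mD)/m$ converges to the lower convex envelope of $\min\{\bar R(\cdot),r\}$ at $D$. In particular, the estimator is strongly consistent at $D$ if and only if
\[
r\ge\bar R(D)-D\bar R'(D+).
\]
\end{thm}

No mixing condition is required.

\subsection{Rates of Convergence and Parametric Families}

Theorem~\ref{t:unif} also gives bounds that tend to zero above the threshold. The second part below concerns the parametric problem of \cite{HK} at a fixed slope. It needs no compactness or continuity in the parameter.

\begin{cor}\label{c:rate}
Assume C1 and fix $\lambda$.
\begin{enumerate}
\item[(i)] If $F(P,\lambda)<\infty$, then for every $L\ge0$,
\[
0\le F(P,\lambda)-EF(P_n,\lambda)\le P\big((j-L)_+\big)+8\sqrt{P(e^{\min\{j,L\}})/n}.
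\]
\item[(ii)] Let $\{Q_\theta\}$ be any family of reproduction distributions, let $M>0$, and put $g_\theta=-\log(M^{-1}+Z_{Q_\theta})$. If a measurable $\hat\theta$ minimizes $P_n(g_\theta)$ to within $\delta$, then
\[
E\,P(g_{\hat\theta})\le\inf_\theta P(g_\theta)+\delta+4\sqrt{M/n}.
\]
\end{enumerate}
\end{cor}

\subsection{Scope of the Converse}

Corollary~\ref{c:conf} concerns a source near $P$, and in general $P$ itself cannot be used. Already for the entropy, the absence of repeated samples certifies values close to $2\log n$, although a small contamination of the source destroys such a certificate. We do not determine the best lower confidence bound at a single exactly specified source, nor the best coefficient of $\log\log n$ in Corollary~\ref{c:conf}.

\section{Proofs}\label{s:proofs}

We use symmetrization, the inequalities of Hoeffding, Chernoff and McDiarmid, and the subgaussian maximal inequality in their standard forms \cite{BLM}.

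\subsection{Preliminaries}\label{s:prelim}

Under C1 the functions $Z_{Q,\lambda}$, for fixed $\lambda$, are uniformly bounded and uniformly Lipschitz on a separable space. Under C2 they depend continuously on the finite-dimensional parameter $Q$. In both cases the extrema over $Q$ below can be taken over countable sets, so they are measurable. The same holds for suprema over $\lambda$ and $D$, by continuity.

To construct $j$, let $(Q_k)$ be minimizing and write $\ell_k=\ell_{Q_k}$ and $F=F(P,\lambda)$. Testing the infimum with $(Q_k+Q_l)/2$ gives
\[
F\le\tfrac12P(\ell_k+\ell_l)-P\big(\log\cosh\tfrac12(\ell_k-\ell_l)\big).
\]
Hence $(\ell_k)$ is Cauchy in $L^1(P)$, and its limit $j\ge0$ has $P(j)=F$. Testing with $(1-t)Q_k+tQ$ and letting $k\to\infty$ gives $P(\log(1-t+te^jZ_Q))\le0$. Dividing by $t$ and letting $t\downarrow0$ yields \eqref{e:KT} by monotone convergence.

The first inequality in \eqref{e:jcap} follows from $\ell_k\to j$. The second follows from \eqref{e:KT}, because
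\[
\min\{j,L\}-\min\{\ell_Q,L\}\le(j-\ell_Q)_+\le e^{j-\ell_Q}/e .
\]
If $j$ is the tilted information of $\pi$, then $\sum_ij(x_i)$ is the limit of $\ell_{Q_k^m}$ and satisfies the inequality in \eqref{e:KT} for $\pi^m$. By Jensen's inequality $F(\pi^m,\lambda)=mF(\pi,\lambda)$, and the sum is the tilted information of $\pi^m$.

We shall often use the fact that
\begin{equation}\label{e:mix}
\ell_{(Q+Q')/2}\le\min\{\ell_Q,\ell_{Q'}\}+\log2 .
\end{equation}
Suppose $\mu$ is discrete and all its atoms have mass at least $e^{-L}$. Taking for $Q'$ the image of $\mu$ under $x\mapsto\hat x$, we get $F(\mu,\lambda)\le L$ and
\begin{equation}\label{e:atoms}
F(\mu,\lambda)\le\mu\big(\min\{\ell_{Q,\lambda},L\}\big)+\log2\quad\text{for every }Q.
\end{equation}

\subsection{Proof of Theorem~\ref{t:unif}}

\emph{Step 1: A representation of the logarithm.} Define
\[
h(u):=2\int_0^\infty(1-\cos tu)\,e^{-t^2/2}\,\frac{dt}t .
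\]
If $G\sim N(0,\sigma^2)$, then Tonelli's theorem and Frullani's integral give
\begin{equation}\label{e:fru}
Eh(G)=2\int_0^\infty\big(e^{-t^2/2}-e^{-(1+\sigma^2)t^2/2}\big)\frac{dt}t=\log(1+\sigma^2).
\end{equation}
Moreover $h'=2w$, where $w(u)=\int_0^\infty\sin(tu)e^{-t^2/2}dt$. We have $|w(u)|\le|u|$, $w(\pm\infty)=0$, and, integrating by parts, $w'(u)=1-uw(u)$. At a maximum of $|w|$ we therefore have both $|w|\le|u|$ and $|w|=1/|u|$. So $|w|\le1$, and $h$ is $2$-Lipschitz.

\emph{Step 2: Reduction to linear forms.} Fix $x_1,\dots,x_n$ and write $f_i=f(x_i)$. The Gaussian kernel is positive definite, so there are unit vectors $v_y$, $y\in\Ah$, in a real Hilbert space with $\langle v_x,v_y\rangle=e^{-\lambda\rho(x,y)/2}$. Write $v_i=v_{x_i}$, and let $\Pi$ be the orthogonal projection onto their span $\mathcal V$. For each $Q$, the operator
\[
\Sigma_Q:=\int(\Pi v_y)(\Pi v_y)^{\mathsf T}\,Q(dy)
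\]
on $\mathcal V$ is positive semidefinite, has trace at most $1$, and satisfies $\langle v_i,\Sigma_Qv_i\rangle=Z_Q(x_i)$. Let $S\sim N(0,\Sigma_Q)$. Then $E\|S\|^2\le1$, and \eqref{e:fru} gives
\[
\log(1+f_iZ_Q(x_i))=Eh\big(\sqrt{f_i}\,\langle v_i,S\rangle\big).
\]
Consequently, for any signs $\xi_i$ and any $\beta>0$,
\begin{equation}\label{e:off}
\sup_Q\sum_i\xi_i\log(1+f_iZ_Q(x_i))\le\beta+\sup_{s\in\mathcal V}\Big[\sum_i\xi_ih\big(\sqrt{f_i}\,\langle v_i,s\rangle\big)-\beta\|s\|^2\Big].
\end{equation}

\emph{Step 3: Contraction.} Let the $\xi_i$ be independent uniform signs. We use the contraction principle with an offset \cite{MZ}. For functions $a$ and $b$ of $s$ and a single sign $\xi$,
\begin{align*}
E\sup_s[b(s)+\xi h(a(s))]&\le\tfrac12\sup_{s,s'}\big[b(s)+b(s')+2|a(s)-a(s')|\big]\\
&=E\sup_s[b(s)+2\xi a(s)].
\end{align*}
Applying this to each $i$ in turn bounds the expectation of the right side of \eqref{e:off} by
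\[
\beta+E\sup_s\Big[2\Big\langle\sum_i\xi_i\sqrt{f_i}\,v_i,\,s\Big\rangle-\beta\|s\|^2\Big]=\beta+\frac1\beta\sum_if_i .
\]
The infimum over $\beta$ is $2(\sum_if_i)^{1/2}$. By symmetrization, the quantity in the theorem is at most $\frac2nE[2(\sum_if(X_i))^{1/2}]\le4\sqrt{P(f)/n}$.

\subsection{Proof of Theorem~\ref{t:plug} and Corollaries~\ref{c:five} and~\ref{c:rate}}

Let $G(\lambda):=EF(P_n,\lambda)$. By \eqref{e:dual}, it suffices to prove that
\begin{gather}
-c\le G(\lambda)-F^{[\log n]}(P,\lambda)\le\log2\quad\text{for all }\lambda,\label{e:mean}\\
E\sup_\lambda|F(P_n,\lambda)-G(\lambda)|\le\epsilon_n .\label{e:conc}
\end{gather}
The upper bound in \eqref{e:mean} follows by taking expectations in \eqref{e:atoms} with $\mu=P_n$.

For the lower bound under C1, note that $\ell_Q\ge-\log(6/n+Z_Q)$. Theorem~\ref{t:unif} with $f\equiv n/6$ gives
\[
G(\lambda)\ge\inf_QP\big(-\log(6/n+Z_Q)\big)-4/\sqrt6 .
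\]
Since $6/n+Z_Q\le7\max\{1/n,Z_Q\}$, this is at least $F^{[\log n]}(P,\lambda)-\log7-4/\sqrt6$, and $\log7+4/\sqrt6<3.6$.

Under C2 we have $F(P,\lambda)\le\log|\Ah|$, so $j$ exists. Put $b=\max\{1,\log|\Ah|\}$, $f=\min\{e^j,n/b\}$ and $U_y=P_n(fe^{-\lambda\rho(\cdot,y)})$. By Jensen's inequality, for every $Q$,
\[
P_n(\ell_Q)=P_n(\log f)-P_n(\log(fZ_Q))\ge P_n(\log f)-\log\max_yU_y .
\]
Each $U_y$ is an average of $n$ independent variables with values in $[0,n/b]$ and, by \eqref{e:KT}, with mean at most $1$. Thus $Ee^{bU_y}\le e^{(e-1)b}$, and $E\max_yU_y\le e-1+b^{-1}\log|\Ah|\le e$. It follows that $G(\lambda)\ge P(\min\{j,\log n\})-\log b-1$, and \eqref{e:jcap} completes the proof of \eqref{e:mean}.

For \eqref{e:conc} we may assume $n\ge2$. Let $\mu$ be the empirical distribution of all the samples but one, say $x$. Testing with $(1-\frac1n)Q+\frac1n\delta_{\hat x}$ shows that
\[
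0\le F(P_n,\lambda)-\Big(1-\frac1n\Big)F(\mu,\lambda)\le\frac{1+\log n}n .
\]
So $F(P_n,\lambda)$ has bounded differences, and it is subgaussian with parameter $(1+\log n)/(2\sqrt n)$. The function $G$ is continuous and nondecreasing, with $G(0)=0$ and $G\le\log n$. For any $\Lambda<\infty$ we can therefore divide $[0,\Lambda]$ into at most $\sqrt n\log n+1\le n$ intervals, on each of which $G$ increases by at most $n^{-1/2}$. Since $F(P_n,\cdot)$ is also nondecreasing, the supremum over $[0,\Lambda]$ in \eqref{e:conc} exceeds the maximum over the right endpoints by at most $n^{-1/2}$. The maximal inequality bounds its expectation by $\epsilon_n$, and we let $\Lambda\to\infty$. This proves the theorem.

For $n\ge149$ we have $\epsilon_n<0.92$. The theorem and \eqref{e:jcap} then bound the expectation in Corollary~\ref{c:five} by $3.6+0.92+1/e<5$. For smaller $n$, both curves take values in $[0,\log n]\subset[0,5]$.

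In Corollary~\ref{c:rate}(i), the first inequality holds because $EP_n(\ell_Q)=P(\ell_Q)$ for each $Q$. For the second, let $f=e^{\min\{j,L\}}$. We have $\log v\le2\log\frac{1+v}2$ for $v>0$, and $P(\log\frac{1+fZ_Q}2)\le0$ by \eqref{e:KT}. Hence
\[
P_n(\ell_Q)\ge P_n(\log f)-2(P_n-P)\big(\log(1+fZ_Q)\big),
\]
and Theorem~\ref{t:unif} applies. Part (ii) follows from Theorem~\ref{t:unif} with $f\equiv M$, since $EP_n(g_{\hat\theta})\le\inf_\theta P(g_\theta)+\delta$.

\subsection{Proof of Theorem~\ref{t:conv} and Corollary~\ref{c:conf}}

Write $k=k_n$, $L=L_n$, $a=4k^3$ and $\gamma=1/(2k)$, so that $e^L=na^2$.

\emph{Step 1: Matching moments.} Let $p$ be a polynomial of degree at most $k$, and let $\|p\|$ be its supremum norm on $[0,1/a]$. Markov's inequality for polynomials gives $\|p'\|\le2k^2a\|p\|$. Every point of the interval is within $a^{-2}$ of some $1/N$ with $N\in\mathcal N:=\{a,\dots,a^2\}$. Since $2k^2/a=\gamma$,
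\[
|p(0)|\le\|p\|\le(1-\gamma)^{-1}\max_{N\in\mathcal N}|p(1/N)| .
\]
By the Hahn--Banach theorem there are numbers $c_N$ with $\sum|c_N|\le(1-\gamma)^{-1}$ such that $p(0)=\sum_Nc_Np(1/N)$ for all such $p$. In particular $z:=\sum c_N^+=1+\sum c_N^-\le(1-\gamma)^{-1}$. Define two probability distributions on $\mathcal N\cup\{\infty\}$ by
\[
\nu':=\frac1z\sum_Nc_N^+\delta_N,\qquad \nu'':=\frac1z\Big(\delta_\infty+\sum_Nc_N^-\delta_N\Big).
\]
The first $k$ moments of $1/N$ agree under $\nu'$ and $\nu''$. Also $\nu'(\infty)=0$ and $\nu''(\infty)\ge1-\gamma$.

\emph{Step 2: Two random sources.} Draw $N_1,\dots,N_n$ independently from $\nu'$. Let $\mu_b$ be the empirical distribution of $N_b$ fresh samples from $P$, with $\mu_b=P$ if $N_b=\infty$. Put $P'=\frac1n\sum_b\mu_b$. Define $P''$ in the same way from $\nu''$.

A sample from either source is obtained by choosing an index $b$ uniformly and then drawing from $\mu_b$. Suppose $b$ is chosen $s$ times. Partition these $s$ draws according to which of the $N_b$ underlying samples they select. A given partition with $i$ classes has probability
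\[
t^{s-i}\prod_{l=0}^{i-1}(1-lt),\qquad t=1/N_b,
\]
and given the partition, the values on different classes are independent with law $P$. This description is also correct for $t=0$. The displayed polynomial has degree less than $s$, so for $s\le k$ the law of the $s$ draws is the same under $\nu'$ and $\nu''$.

Given the chosen indices, draws with different indices are independent. Some index is chosen more than $k$ times with probability at most $\tau_n:=n/(k+1)!$, which tends to $0$. Averaging over the random sources, we conclude that
\begin{equation}\label{e:tv}
E\big[E_{P''}\varphi\big]\le E\big[E_{P'}\varphi\big]+\tau_n .
\end{equation}

\emph{Step 3: The sources satisfy (i) and (ii).} Property (ii) holds if at most $2\gamma n$ of the $N_b$ are finite. By Hoeffding's inequality it fails with probability at most $\alpha_n'':=e^{-n/(2k^2)}$.

All atoms of $P'$ have mass at least $e^{-L}$. The function $F^{[L]}(P,\cdot)$ is concave and nondecreasing with values in $[0,L]$, and it is continuous at $0$ by dominated convergence. Given $\Lambda<\infty$, divide $[0,\Lambda]$ into at most $10L+1$ intervals on which it increases by at most $0.1$. At each right endpoint $\lambda_i$, choose $Q_i$ attaining $F^{[L]}(P,\lambda_i)$ to within $0.1$.

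The variable $P'(\min\{\ell_{Q_i,\lambda_i},L\})$ is an average of $n$ independent variables in $[0,L]$, and its mean is $P(\min\{\ell_{Q_i,\lambda_i},L\})$. It exceeds its mean by more than $0.1$ with probability at most $e^{-n/(50L^2)}$. By \eqref{e:atoms} and monotonicity in $\lambda$, outside an event of probability at most $\alpha_n':=(10L+1)e^{-n/(50L^2)}$ we have
\[
F(P',\lambda)\le F^{[L]}(P,\lambda)+\log2+0.3<F^{[L]}(P,\lambda)+1\quad\text{for all }\lambda\le\Lambda .
\]
Letting $\Lambda\to\infty$, property (i) fails with probability at most $\alpha_n'$.

By \eqref{e:tv}, the infimum of $E_{P''}\varphi$ over sources satisfying (ii) is at most the supremum of $E_{P'}\varphi$ over sources satisfying (i), plus $\tau_n+\alpha_n'+\alpha_n''$. The theorem follows with $\eta_n=\tau_n+\alpha'_n+\alpha''_n+1/n$.

For Corollary~\ref{c:conf}, let $\varphi$ be the indicator of $\{T>R^{[L]}(P,D)+1\}$. By (i) and the hypothesis, $E_{P'}\varphi\le\alpha$, so $E_{P''}\varphi\le\alpha+\eta_n$. By (ii), $P''$ is within total variation distance $1/k$ of $P$, and $F^{[\log n]}(P'',\lambda)\ge F^{[\log n]}(P,\lambda)-1$. Therefore
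\[
R^{[L]}(P,D)+1\le R^{[\log n]}(P'',D)+6\log\log n+O(1).
\]
Theorem~\ref{t:plug}, applied to $P''$, and Markov's inequality give the first claim. The second follows from \eqref{e:conc} and $G(\lambda)\le F(P,\lambda)$, with $\alpha=\epsilon_n$.

\subsection{Proof of Theorem~\ref{t:minimax} and Lemma~\ref{l:ext}}\label{s:pmm}

Define the worst-case gap
\[
g_m:=\frac1m\sup_P\big[R(P,mD)-R^{[mr]}(P,mD)\big].
\]

\emph{Step 1: Both risks are determined by $g_m$.} In the setting of either result, Theorem~\ref{t:plug} gives $E|R(P_n,mD)-R^{[mr]}(P,mD)|=o(m)$, uniformly in $P$. Hence the worst-case risk of the plug-in is $mg_m+o(m)$, and that of $R(P_n,mD)+mg_m/2$ is at most $mg_m/2+o(m)$.

For the converse, choose $P$ with gap at least $mg_m-1$. In both settings $R(P,mD/2)=O(m)$, uniformly in $P$. If $F(P,\lambda)\ge\lambda mD$, then \eqref{e:dual} gives $F(P,\lambda)\le2R(P,mD/2)$. So every $P''\ge(1-1/k_n)P$ satisfies
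\[
R(P'',mD)\ge v:=R(P,mD)-\frac2{k_n}R(P,mD/2).
\]
Put $u:=R^{[L_n]}(P,mD)+1$, so that $v-u=mg_m+o(m)$. We may assume $v>u$. Given $T$, apply Theorem~\ref{t:conv} with $\varphi$ equal to $(T-u)/(v-u)$ clipped to $[0,1]$. Then
\begin{align*}
E_{P'}|T-R(P',mD)|+E_{P''}|T-R(P'',mD)|&\ge(v-u)\big(E_{P'}\varphi+1-E_{P''}\varphi\big)\\
&\ge(v-u)(1-\eta_n).
\end{align*}
Thus the minimax risk is $mg_m/2+o(m)$. It remains to show that $g_m\to\Delta(D,r)$.

\emph{Step 2: The single-letter upper bound.} Fix $\lambda$ and $s$, and write $\Gamma=\Gamma_r(\lambda,s)$. Let $\psi$ be either the constant function $r$ on $A$ or one of the functions $s\rho(\cdot,y)$. By the definition of $\Gamma$,
\[
\max_\pi\min_Q\pi(\ell_{Q,\lambda}-\psi)\le\Gamma .
\]
The objective is continuous, linear in $\pi$ and convex in $Q$. By the minimax theorem \cite{Si}, there are distributions $Q_*$ and $V(\cdot|y)$ on $\Ah$ such that, for all $x$ and $y$,
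\[
\ell_{Q_*,\lambda}(x)\le r+\Gamma,\qquad\ell_{V(\cdot|y),\lambda}(x)\le s\rho(x,y)+\Gamma .
\]
Given any $Q$ on $\Ah^m$, let $Q'$ be the output of the memoryless channel $V^m$ with input $Q$. Then $\ell_{Q',\lambda}\le\ell_{Q,s}+m\Gamma$, and also $\ell_{Q_*^m,\lambda}\le mr+m\Gamma$. By \eqref{e:mix}, every $P$ on $A^m$ satisfies
\[
F(P,\lambda)\le F^{[mr]}(P,s)+m\Gamma+\log2 .
\]
Hence
\[
F(P,\lambda)-\lambda mD\le R^{[mr]}(P,mD)+m[\Gamma+(s-\lambda)D]+\log2 .
\]
Minimizing over $s$ and maximizing over $\lambda$ gives $g_m\le\Delta(D,r)+(\log2)/m$.

\emph{Step 3: The single-letter lower bound.} Let $w$ be a finitely supported probability distribution on the set of $\pi$'s, and let $P=\sum_\pi w(\pi)\pi^m$. Since $F$ is concave in the source and additive on products, $F(P,\lambda)\ge m\sum_\pi w(\pi)F(\pi,\lambda)$. Taking $Q$ uniform on the constant strings $(y,\dots,y)$ gives
\[
F^{[mr]}(P,s)\le\log|\Ah|+m\sum_\pi w(\pi)\min\{r,s\Dmax(\pi)\}.
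\]
Therefore, for every $\lambda$ and $w$,
\[
g_m+\frac{\log|\Ah|}m\ge\inf_{s\ge0}\Big\{\sum_\pi w(\pi)\big[F(\pi,\lambda)-\min\{r,s\Dmax(\pi)\}\big]+(s-\lambda)D\Big\}.
\]
The expression in braces is affine in $w$, and it is convex and continuous in $s$. For $s>r/D$ it exceeds its value at $s=0$, so $s$ may be confined to $[0,r/D]$. By the minimax theorem, the supremum over $w$ of the right side is at least $\inf_s[\Gamma_r(\lambda,s)+(s-\lambda)D]$. Maximizing over $\lambda$ gives $g_m\ge\Delta(D,r)-(\log|\Ah|)/m$. This proves Theorem~\ref{t:minimax}.

\emph{Step 4: The lemma.} Let $\Delta$ be the quantity in Lemma~\ref{l:ext}. By (a), $F^{[mr]}(P,\lambda)\le m\min\{\Phi(\lambda),r\}$, so (c) gives $\liminf g_m\ge\Delta$.

For the other direction, let $\lambda_r=\sup\{\lambda:\Phi(\lambda)\le r\}$, and given $\lambda$ put $s=\min\{\lambda,\lambda_r\}$. By (a) and \eqref{e:mix}, $F(P,s)\le F^{[mr]}(P,s)+\log2$. With (b) this yields
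\[
F(P,\lambda)-\lambda mD\le R^{[mr]}(P,mD)+\log2+m\big\{[\Phi(\lambda)-\lambda D]-[\Phi(s)-sD]\big\}.
\]
Suppose the term in braces is positive. Then $s=\lambda_r<\lambda$, and by concavity $\Phi(t)-tD$ is increasing on $[0,\lambda_r]$. So $\Phi(s)-sD=\sup_t[\min\{\Phi(t),r\}-tD]$, and the term in braces is at most $\Delta$. Thus $g_m\le\Delta+(\log2)/m$.

\subsection{Proof of Theorem~\ref{t:erg}}

Let $\bar F(\lambda):=\lim_mF(P^{(m)},\lambda)/m$. By subadditivity this limit and the one defining $\bar R$ are infima, so $\bar F$ and $\bar R$ are related as in \eqref{e:dual}. The main claim is that, for each $\lambda$, with probability 1,
\begin{equation}\label{e:ergF}
F(\hat P_n,\lambda)/m\to\min\{\bar F(\lambda),r\}.
\end{equation}
Note that $m=O(\log n)$.

To see that \eqref{e:ergF} suffices, apply it to all rational $\lambda$. The functions involved are monotone and the limit is continuous, so the convergence is locally uniform. Given $D$, choose $\Lambda$ with $\bar F(\Lambda)<\Lambda D$. By concavity, for large $n$ the supremum in \eqref{e:dual} for $R(\hat P_n,mD)$ is attained in $[0,\Lambda]$. Hence
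\[
R(\hat P_n,mD)/m\to\sup_\lambda\big[\min\{\bar F(\lambda),r\}-\lambda D\big].
\]
This is the stated envelope, because $\min\{\bar F(\lambda),r\}=\inf_D[\min\{\bar R(D),r\}+\lambda D]$. It equals $\bar R(D)$ exactly when $\bar F(\lambda)\le r$ at the smallest maximizer of $\bar F(\lambda)-\lambda D$. That maximizer is $\lambda=-\bar R'(D+)$, where $\bar F(\lambda)=\bar R(D)-D\bar R'(D+)$.

\emph{Step 1: Reduction to finite alphabets.} Under C1, fix $\eta>0$ and choose a map $\kappa$ from $A$ to a finite subset $A_0\subseteq A$ with $E\|X_1-\kappa(X_1)\|^2\le\eta^2$. For blocks $x,x',y$ we have
\[
\rho_m(x,y)\le(1+\eta)\rho_m(x',y)+(1+\eta^{-1})\rho_m(x,x').
\]
By concavity in $\lambda$, it follows that
\[
\ell_{Q,\lambda}(x)\le(1+\eta)\ell_{Q,\lambda}(x')+\lambda(1+\eta^{-1})\rho_m(x,x').
\]
Apply this to a block and its quantized version, in both orders. The mean of $\rho_m(x,x')/m$ is at most $\eta^2$ under $P^{(m)}$, and at most $\eta^2+o(1)$ under $\hat P_n$ by the ergodic theorem. Since $\bar F(\lambda)<\infty$, letting $\eta\to0$ shows that it is enough to prove \eqref{e:ergF} for sources with values in a finite set $A_0$.

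For such a source, every $y$ of sufficiently large norm is worse than a fixed $y_0$ for all $x\in A_0$. The vectors $(\rho(x,y))_{x\in A_0}$ for the remaining $y$ form a bounded set. So there is a finite $\Ah_0\supseteq A_0$ that can replace $\Ah$ at a cost of at most $\eta$ in distortion per letter, which changes every $F/m$ by at most $\lambda\eta$. From now on we may assume that both alphabets are finite and that C2 holds. Fix $\lambda$ and write $\bar F=\bar F(\lambda)$.

\emph{Step 2: A pointwise converse.} We show that for any deterministic lengths $N=N_n\ge n$ and distributions $Q_n$ on $\Ah^N$, with probability 1,
\begin{equation}\label{e:pw}
\liminf_n\ell_{Q_n}(X_1^N)/N\ge\bar F .
\end{equation}
This is a version of Kieffer's sample converse \cite{Ki}, and we prove it with Barron's lemma \cite{Ba}.

Fix $k$ and let $g=P^{(k)}e^j$ on $A^k$, where $j$ is the tilted information of $P^{(k)}$. By \eqref{e:KT}, $\sum_xg(x)e^{-\lambda\rho_k(x,y)}\le1$ for all $y$. For $0\le s<k$, let $g_s(x_1^N)$ be $|A|^{-2k}$ times the product of $g$ over the consecutive complete $k$-blocks starting at position $s+1$. Fewer than $2k$ letters are left over, so $\mu_n:=\frac1k\sum_sg_sZ_{Q_n}$ has total mass at most $1$.

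By Markov's inequality and the Borel--Cantelli lemma, $\mu_n(X_1^N)\le n^2P^{(N)}(X_1^N)$ eventually. The Shannon--McMillan--Breiman theorem then gives $\liminf-\frac1N\log\mu_n(X_1^N)\ge H$, the entropy rate. On the other hand, Jensen's inequality gives
\[
-\log\mu_n(X_1^N)\le\ell_{Q_n}(X_1^N)+2k\log|A|-\frac1k\sum_{t=1}^{N-k+1}\log g(X_t^{t+k-1}).
\]
By the ergodic theorem, the left side of \eqref{e:pw} is at least $H-H(P^{(k)})/k+F(P^{(k)},\lambda)/k$. Letting $k\to\infty$ proves \eqref{e:pw}.

\emph{Step 3: The upper bound.} Given $\epsilon>0$, choose $k$ and a distribution $Q$ on $\Ah^k$ with $P^{(k)}(\ell_Q)\le k(\bar F+\epsilon)$. Let $Q^\circ_m$ be the law of $\lfloor m/k\rfloor$ independent $Q$-blocks followed by fixed letters, and write $\ell^\circ_m=\ell_{Q_m^\circ}$. Each $k$-block of the data is used in at most $m/k$ of the terms $\ell^\circ_m(X_i^{i+m-1})$. So the ergodic theorem gives
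\begin{equation}\label{e:circ}
\limsup_n\hat P_n(\ell_m^\circ)/m\le\bar F+\epsilon .
\end{equation}
Together with $F(\hat P_n,\lambda)\le\log n$, this is the upper bound in \eqref{e:ergF}.

We also need a lower estimate for the same code. Fix $0<r'<r$ and put $L=mr'$. By \eqref{e:pw}, the bounded variables $\inf_{l\ge l_0}\min\{\ell^\circ_l(X_1^l)/l,\,r'\}$ increase as $l_0\to\infty$ to a limit that is at least $\min\{\bar F,r'\}$. Applying the ergodic theorem to each of them gives
\begin{equation}\label{e:circ2}
\liminf_n\hat P_n\big(\min\{\ell^\circ_m,L\}\big)/m\ge\min\{\bar F,r'\}.
\end{equation}

\emph{Step 4: The lower bound.} Let $J=\lceil8e^L(1+m\log|A|)\rceil$, and let $\mathcal Q_n$ be the set of empirical distributions of $J$-tuples from $\Ah^m$. Since $r'<r$, we have $\log|\mathcal Q_n|\le mJ\log|\Ah|=o(n)$.

Given any $Q$ on $\Ah^m$, let $Q'$ be the empirical distribution of $J$ independent draws from $Q$. If $Z_Q(x)\ge e^{-L}$, Chernoff's bound gives
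\[
\Prob\{Z_{Q'}(x)<Z_Q(x)/2\}\le e^{-Je^{-L}/8}<|A|^{-m}.
\]
Hence some $Q'\in\mathcal Q_n$ satisfies, on all of $A^m$,
\begin{equation}\label{e:net}
\ell_Q+\log2\ge\min\{\ell_{Q'},L\}\ge\min\{\ell_m^\circ,L\}-\ell_m^\circ+\min\{\ell_{Q'},\ell_m^\circ\}.
\end{equation}

Now let $N=n+m-1$, and define $Q_n$ on $\Ah^N$ as follows. Choose $Q'\in\mathcal Q_n$ and $s\in\{0,\dots,m-1\}$ uniformly. Fill the consecutive complete $m$-blocks starting at position $s+1$ with independent draws from $(Q'+Q_m^\circ)/2$, and fill the remaining positions with a fixed letter. By \eqref{e:mix} and Jensen's inequality in $s$, for every $Q'\in\mathcal Q_n$,
\[
\ell_{Q_n}(X_1^N)\le\log|\mathcal Q_n|+2m\lambda\max\rho+\frac nm\Big[\log2+\hat P_n\big(\min\{\ell_{Q'},\ell_m^\circ\}\big)\Big].
\]
Therefore \eqref{e:pw} implies that
\[
\liminf_n\ \min_{Q'\in\mathcal Q_n}\hat P_n\big(\min\{\ell_{Q'},\ell_m^\circ\}\big)/m\ge\bar F .
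\]
Integrate \eqref{e:net} against $\hat P_n$, and combine this bound with \eqref{e:circ} and \eqref{e:circ2}. The result is
\[
\liminf_nF(\hat P_n,\lambda)/m\ge\min\{\bar F,r'\}-\epsilon .
\]
Letting $\epsilon\downarrow0$ and $r'\uparrow r$ along sequences proves \eqref{e:ergF}, and with it the theorem.

\begin{thebibliography}{99}
\bibitem{Ba} A.~R. Barron, \emph{Logically Smooth Density Estimation}, Ph.D. dissertation, Stanford University, 1985.
\bibitem{BM} G.~Biroli and M.~M\'ezard, ``Kernel density estimators in large dimensions,'' arXiv:2408.05807, 2024.
\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{Cs} I.~Csisz\'ar, ``On an extremum problem of information theory,'' \emph{Studia Sci. Math. Hungar.}, vol.~9, pp.~57--71, 1974.
\bibitem{HK} M.~T. Harrison and I.~Kontoyiannis, ``Estimation of the rate-distortion function,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008; extended version, arXiv:cs/0702018.
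\bibitem{JVHW} J.~Jiao, K.~Venkat, Y.~Han, and T.~Weissman, ``Minimax estimation of functionals of discrete distributions,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
\bibitem{Ki} J.~C. Kieffer, ``Sample converses in source coding theory,'' \emph{IEEE Trans. Inf. Theory}, vol.~37, 1991.
\bibitem{Ko} I.~Kontoyiannis, ``Pointwise redundancy in lossy data compression and universal lossy data compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, 2000.
\bibitem{KV} V.~Kostina and S.~Verd\'u, ``Fixed-length lossy compression in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.
\bibitem{LHS} E.~Lei, H.~Hassani, and S.~Saeedi Bidokhti, ``Neural estimation of the rate-distortion function with applications to operational source coding,'' arXiv:2204.01612, 2022.
\bibitem{MBR} U.~Marteau-Ferey, F.~Bach, and A.~Rudi, ``Non-parametric models for non-negative functions,'' arXiv:2007.03926, 2020.
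\bibitem{MS} D.~McAllester and K.~Stratos, ``Formal limitations on the measurement of mutual information,'' in \emph{Proc. AISTATS}, 2020.
\bibitem{MZ} R.~Meir and T.~Zhang, ``Generalization error bounds for Bayesian mixture algorithms,'' \emph{J. Mach. Learn. Res.}, vol.~4, 2003.
\bibitem{MNW} G.~Mena and J.~Niles-Weed, ``Statistical bounds for entropic optimal transport: sample complexity and the central limit theorem,'' arXiv:1905.11882, 2019.
\bibitem{OW} D.~S. Ornstein and B.~Weiss, ``How sampling reveals a process,'' \emph{Ann. Probab.}, vol.~18, 1990.
\bibitem{PCS} H.~Palaiyanur, C.~Chang, and A.~Sahai, ``The source coding game with a cheating switcher,'' arXiv:0712.2870, 2007.
\bibitem{Sch} I.~J. Schoenberg, ``Metric spaces and positive definite functions,'' \emph{Trans. Amer. Math. Soc.}, vol.~44, 1938.
\bibitem{Sh} P.~C. Shields, \emph{The Ergodic Theory of Discrete Sample Paths}. American Mathematical Society, 1996.
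\bibitem{Si} M.~Sion, ``On general minimax theorems,'' \emph{Pacific J. Math.}, vol.~8, 1958.
\bibitem{Str} A.~J. Stromme, ``Minimum intrinsic dimension scaling for entropic optimal transport,'' arXiv:2306.03398, 2023.
\bibitem{VV} G.~Valiant and P.~Valiant, ``Estimating the unseen: an $n/\log(n)$-sample estimator for entropy and support size, shown optimal via new CLTs,'' in \emph{Proc. STOC}, 2011.
\bibitem{WY} Y.~Wu and P.~Yang, ``Minimax rates of entropy estimation on large alphabets via best polynomial approximation,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.
\bibitem{YENM} Y.~Yang, S.~Eckstein, M.~Nutz, and S.~Mandt, ``Estimating the rate-distortion function by Wasserstein gradient descent,'' in \emph{Proc. NeurIPS}, 2023.
\bibitem{YM} Y.~Yang and S.~Mandt, ``Towards empirical sandwich bounds on the rate-distortion function,'' in \emph{Proc. ICLR}, 2022.
\end{thebibliography}
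\end{document}
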